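\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Ad{{\mathbb A}}
\def\OO{\mathcal{O}}
\def\D{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\p{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\CG{\overline{G}}
\def\hS{\widehat{S}}
\def\hZ{\widehat{\ZZ}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
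\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\TDel}{TDel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Polarized twisted Deligne modules]
{Twisted Deligne modules and polarized \\ abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne described ordinary abelian varieties over a finite field $\FF_q$, $q=p^n$, by lattices with a Frobenius operator, and Howe described their polarizations. Rybakov extended Deligne's equivalence to any finite set of non-real Weil numbers, using twisted Deligne modules over a cyclic number field that depends on the set. In this paper, we prove that the category of all polarized abelian varieties over $\FF_q$ is equivalent to a category of twisted Deligne modules with Riemann forms over a single cyclic field. The degree of this field is $\lcm(4,2n)$, or $4n$ if $p=2$ and $4$ divides $n$, and we prove that it is optimal. We also show that for $n>1$ the defining relations cannot be polynomial in the Frobenius.
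\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Abelian varieties and Riemann forms.}
A polarized complex abelian variety is the same thing as a lattice $D$ with a complex structure $C$ on $D\otimes\RR$ and an integral alternating form $\psi$ such that $\psi(x,Cy)$ is symmetric and positive definite. We look for a description of this kind over the finite field $\FF_q$, where $q=p^n$. For ordinary varieties the answer is classical.

\begin{thm}\cite{Del,How95}
The category of ordinary abelian varieties over $\FF_q$ is equivalent to the category of lattices with operators $F$ and $V$ such that $FV=q$, and $F$ is semi-simple with ordinary Weil numbers as eigenvalues. Dual varieties correspond to dual lattices. Polarizations correspond to the alternating forms that make $F$ and $V$ adjoint and are positive for a certain CM type.
\end{thm}

Centeleghe and Stix obtained a similar equivalence over $\FF_p$ for varieties without real Weil numbers~\cite{CS15}. Later they described all abelian varieties over $\FF_q$ as modules over the endomorphism pro-ring of an ind-abelian variety~\cite{CS2}. These results do not include polarizations. Howe's theorem has been extended by lifting to characteristic zero: to simple almost ordinary varieties by Oswal and Shankar~\cite{OS}, and to squarefree isogeny classes over $\FF_p$ that admit a canonical lifting by Bergstr\"om, Karemaker and Marseglia~\cite{BKM}.

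For a Galois invariant set $\Pi$ of Weil numbers, let $\AV_\Pi$ be the category of abelian varieties over $\FF_q$ whose Frobenius eigenvalues lie in $\Pi$. Our starting point is the following theorem of Rybakov.

\begin{thm}\label{Ry_thm}\cite[Theorem 1.17]{Ry}
Let $\Pi$ be finite, and let $\Pi\cap\RR=\emptyset$. There is a cyclic extension $L/\QQ$, depending on $\Pi$, of degree $m=n$ for odd $n$ and $m=2n$ for even $n$, such that $\AV_\Pi$ is equivalent to a category of twisted Deligne modules over $\OO_L$. These are $\OO_L$-lattices with semilinear operators $G$ and $\CG$ such that $G^m=F$ and $G\CG$ is a given element of $\OO_L$; they are required to be invariant under an auxiliary operator $H$.
\end{thm}

Our main result, Theorem~\ref{main}, removes both restrictions on $\Pi$ and includes duality and polarizations. Theorem~\ref{degree} shows that the degree of its coefficient field is the smallest possible for every $q$.

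\subsection{Twisted Deligne modules.}
From now on $\Pi$ may be infinite, $\Pi_0\subset\Pi$ is a set of representatives of the Galois orbits, and $\Sigma$ denotes a \emph{finite} Galois invariant set of Weil numbers. Let $R_\Sigma$ be the image of $\ZZ[F,V]$ in $\prod_{\pi\in\Sigma_0}\QQ(\pi)$ under $F\mapsto\pi$, $V\mapsto q/\pi$. Following~\cite{CS15}, put
\[R_\Pi=\varprojlim_{\Sigma\subset\Pi}R_\Sigma.\]
An element $a\in R_\Pi$ is a series of integral polynomials in $F$ and $V$ that terminates at every $\pi\in\Pi$. We write $a(\pi)$ for its value, and $a\mapsto a^*$ for the involution that interchanges $F$ and $V$.

\begin{deff}
A cyclic extension $L/\QQ$ is \emph{$q$-admissible} if it is tamely ramified, $p$ is unramified, and the residue degree $f$ at $p$ is divisible by $n$.
\end{deff}

For such a field write $f=nm_0$ and $m=[L:\QQ]=n_0f$. Choose a generator $g$ of $\Gal(L/\QQ)$ such that $g^{-n_0}$ is the Frobenius at $p$. On the ring $S_\Pi=\OO_L\otimes R_\Pi$ we let $g$ act through the first factor and $*$ through the second, and we put $N(a)=\prod_{i=0}^{m-1}g^i(a)$. Fix a prime $\p$ of $L$ over $p$, and let $\rho_p\in\OO_L\otimes\ZZ_p$ be equal to $p$ at $\p$ and to $1$ at the other primes. For a ramified prime $s$, let $\fs$ be the radical of $s\OO_L$, and let $m_s$ be the index of the inertia group.

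\begin{deff}\label{twisting}
A \emph{twisting} over $\Pi$ is a triple $\tau=(\rho,\lambda,\alpha)\in S_\Pi\times R_\Pi\times R_\Pi$ such that for every $\Sigma\subset\Pi$:
\begin{itemize}
\item[(T1)] $\lambda$ divides $N(\rho)$ in $R_\Sigma$;
\item[(T2)] for $0<i<m$ the elements $\lambda$, $\rho$, $g^i(\rho)$ generate the unit ideal of $S_\Sigma[1/p]$;
\item[(T3)] $\lambda=F^{m_0}$ and $\rho=\rho_p$ up to units of $S_\Sigma\otimes\ZZ_p$;
\item[(T4)] $\lambda-\alpha^m\in sR_\Sigma$ for every ramified prime $s$;
\item[(T5)] if $\pi\in\Sigma$ is real, then $L$ is imaginary and $\lambda(\pi)<0$.
\end{itemize}
\end{deff}

\begin{deff}
A \emph{twisted Deligne module} is a finitely generated projective $\OO_L$-module $D$ with linear operators $F$ and $V$, a $g$-semilinear operator $G$, and a $g^{-1}$-semilinear operator $\CG$ such that:
\begin{itemize}
\item[(D1)] $FV=q$, and $F$ is semi-simple with eigenvalues in $\Pi$, so that $S_\Pi$ acts on $D$;
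\item[(D2)] $GF=FG$, $\;G\CG=\rho$, and $G^m=\lambda$;
\item[(D3)] $G^{nn_0}(D\otimes\ZZ_p)=F(D\otimes\ZZ_p)$;
\item[(D4)] $G^{m_s}=\alpha^{m_s}$ on $D/\fs D$ for every ramified prime $s$.
\end{itemize}
We denote the category of these modules by $\TDel_\tau$.
\end{deff}

Before turning to polarizations we prove a general equivalence theorem.

\begin{thm}\label{general}
Let $L$ be $q$-admissible, and let $\Pi$ be any Galois invariant set of Weil numbers.
\begin{enumerate}
\item For every twisting $\tau$ over $\Pi$ there is an $R_\Pi$-linear equivalence
\[\D:\AV_\Pi\to\TDel_\tau\]
with natural isomorphisms $\D(A)\otimes\ZZ_\ell\cong\OO_L\otimes T_\ell(A)$ for $\ell\neq p$, and $\D(A)\otimes\ZZ_p\cong (W(\FF_{p^f})\otimes_{W(\FF_q)}M(A))^{n_0}$, where $M(A)$ is the covariant Dieudonn\'e module.
\item If $L$ is imaginary or $\Pi\cap\RR=\emptyset$, then a twisting over $\Pi$ exists.
\end{enumerate}
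\end{thm}

\begin{rem}
Let $\Pi$ be finite, and let $L$ be $\Omega$-admissible in the sense of~\cite[Definition 1.10]{Ry}, where $\Omega=(n,m,m_0,\Pi,\mathcal L_\Pi,\varepsilon)$. Then an element $\rho\in\OO_L$ close to $\rho_p$, the element $\lambda=\varepsilon F^{m_0}$, and an $m$-th root $\alpha$ of $\lambda$ modulo $s$ form a twisting. Condition (D4) takes the place of invariance under $H$, and (D3) is automatic if $m_0=1$. For $m_0>1$, which is how real Weil numbers are treated there, \cite[Section 4.5]{Ry} describes $\AV_\Pi$ as a fibre product with the category of Dieudonn\'e modules. By Theorem~\ref{general}.(1) the fibre product is not needed.
\end{rem}

\subsection{Polarized twisted Deligne modules.}
For a twisted Deligne module $D$ put $D^\vee=\Hom_{\OO_L}(D,\OO_L)$. We define operators on $D^\vee$ by
\begin{equation}\label{dual}
\begin{aligned}
\langle x,Fy\rangle&=\langle Vx,y\rangle,&\qquad \langle x,Gy\rangle&=g\langle \CG x,y\rangle,\\
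\langle x,Vy\rangle&=\langle Fx,y\rangle,&\qquad g\langle x,\CG y\rangle&=\langle Gx,y\rangle,
\end{aligned}
\end{equation}
where $x\in D$ and $y\in D^\vee$. If $L$ is imaginary, the role of the complex structure is played by the operator
\[C=G^{m/2}-\CG^{m/2}.\]

\begin{deff}
A \emph{Riemann form} on $D$ is an alternating $\OO_L$-bilinear form $\psi:D\times D\to\OO_L$ such that
\[\psi(Fx,y)=\psi(x,Vy),\qquad \psi(Gx,y)=g(\psi(x,\CG y)),\]
and $\Tr_{L/\QQ}\psi(x,Cx)>0$ for all $x\neq0$.
\end{deff}

\begin{deff}
A $q$-admissible extension $L/\QQ$ is \emph{strongly $q$-admissible} if $L$ is imaginary, $\lcm(4,2n)$ divides $f$, the number $n_0$ is a power of $2$, and the largest subfield $L_2\subset L$ of $2$-power degree has odd class number.
\end{deff}

This definition does not involve Weil numbers. For example, $\QQ(\zeta_5)$ is strongly $q$-admissible if $q\in\{p,p^2\}$ and $p\equiv\pm2\pmod 5$. Put
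\[m(q)=\begin{cases}4n,&\text{if $p=2$ and $4$ divides $n$};\\ \lcm(4,2n),&\text{otherwise}.\end{cases}\]

\begin{thm}\label{main}
There exist infinitely many strongly $q$-admissible extensions of degree $m(q)$. Let $L$ be any strongly $q$-admissible extension, and let $\Pi$ be the set of all Weil numbers over $\FF_q$. Then there exist a twisting $\tau=(\rho,\lambda,1)$ with $\rho^*=\rho$ and $N(\rho)=\lambda\lambda^*$, and an equivalence $\D$ as in Theorem~\ref{general} from the category of all abelian varieties over $\FF_q$ to $\TDel_\tau$, such that:
\begin{enumerate}
\item there is a natural isomorphism $\D(A^\vee)\cong\D(A)^\vee$;
\item the map $\theta\mapsto\langle x,\D(\theta)y\rangle$ is a bijection from the set of polarizations of $A$ to the set of Riemann forms on $\D(A)$.
\end{enumerate}
Thus polarized abelian varieties over $\FF_q$ are equivalent to twisted Deligne modules with a Riemann form, and principal polarizations correspond to perfect forms.
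\end{thm}

The positivity condition is the same in all isogeny classes, and no lifting or CM type is used. For even $n$ and odd $p$ the degree of $L$ is the same as in Theorem~\ref{Ry_thm}.

\subsection{Optimality.}
Without duality, Theorem~\ref{general} and Proposition~\ref{fields} allow a field of degree $\lcm(2,n)$, unless $p=2$ and $8$ divides $n$. This agrees with the minimal rank found in~\cite{CS2}. Duality forces the degree to double, even if we forget the operators and the positivity condition.

\begin{thm}\label{degree}
Let $L$ be any number field. Assume that there exists an additive functor $\D$ from abelian varieties over $\FF_q$ to finitely generated projective $\OO_L$-modules, with natural isomorphisms $\D(A)\otimes\ZZ_\ell\cong\OO_L\otimes T_\ell(A)$ for $\ell\neq p$, and natural perfect $\OO_L$-bilinear pairings $\D(A)\times\D(A^\vee)\to\OO_L$ for which polarizations give alternating forms. Then $\lcm(4,2n)$ divides $[L:\QQ]$. If $L$ is cyclic and unramified at $p$, then $[L:\QQ]\geq m(q)$.
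\end{thm}

The twisting of Theorem~\ref{main} is constructed one Weil number at a time. It is not unique, and we have no closed formula for it. One would prefer a polynomial relation, such as $G^m=F$. For $n>1$ this is impossible.

\begin{thm}\label{no_poly}
Let $n>1$. There is no central simple algebra over $\QQ(F)$ whose specialization at almost every Weil number $\pi$ is Brauer equivalent to the endomorphism algebra of the corresponding simple abelian variety. In particular, if $\Pi$ contains all but finitely many Weil numbers, then in a twisting over $\Pi$ the element $\lambda$ is never a polynomial in $F$ and $V$.
\end{thm}

\begin{rem}
The operators $G$ and $\CG$, the elements $\rho$ and $\alpha$, and the $p$-adic module of Section~\ref{local_sec} are adapted from~\cite{Ry}. A sequel on polarizations is announced there; we have not seen it. The relations (D2) define a quotient of a generalized Weyl algebra~\cite{Ba}. Passing to the limit over finite sets of Weil numbers is an idea of~\cite{CS15,CS2}. Our $L$-structures are a linear analogue of the fibre functors studied by Milne~\cite{MK}, and Theorem~\ref{no_poly} is in the spirit of a heuristic of Kontsevich reported there. The use of class field theory to obstruct polarizations goes back to Howe~\cite{How95,How96}.
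\end{rem}

\section{Preliminaries}
We write $\Ad=\hZ\otimes\QQ$. An \emph{idele} of a commutative $\QQ$-algebra $E$ is a unit of $E\otimes\Ad$; it has no archimedean component. For the class field theory that we use see~\cite{CF}.

\subsection{Tate--Honda theory.}\label{TH}
For a Weil number $\pi$ let $B_\pi$ be the corresponding simple abelian variety, and put
\[K_\pi=\QQ(\pi),\qquad K_\pi^+=\QQ(\pi+q/\pi),\qquad \Delta_\pi=\End^\circ(B_\pi).\]
We drop the index when $\pi$ is fixed. The following facts can be found in~\cite{Ta,Ho,WM}. The algebra $\Delta$ is a central division algebra over $K$. If $e$ is its degree, then the Weil polynomial of $B$ is the $e$-th power of the minimal polynomial of $\pi$. The invariant of $\Delta$ at a place $v$ is $1/2$ if $v$ is real, is
\[\inv_v\Delta=\frac{v(\pi)}{v(q)}[K_v:\QQ_p]\]
if $v|p$, and is zero otherwise. For $\ell\neq p$ the ring $\End(A)\otimes\ZZ_\ell$ is the commutant of $F$ in $\End(T_\ell(A))$.

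Let $W=W(\FF_q)$, and let $\sigma$ be the \emph{inverse} of the Frobenius automorphism of Witt vectors. The covariant Dieudonn\'e module $M(A)$ has a $\sigma$-semilinear operator $\varphi$ with $\varphi^n=F$, and it is stable under $p\varphi^{-1}$. An element of $\Hom^\circ(A,A')$ is a homomorphism if and only if it respects the Tate and Dieudonn\'e modules. Suppose we are given $F$-stable lattices in the spaces $V_\ell(A)$, almost all equal to $T_\ell(A)$, and a $W$-lattice in $M(A)[1/p]$ stable under $\varphi$ and $p\varphi^{-1}$. Then they come from an abelian variety with a quasi-isogeny to $A$.

The Rosati involution of a polarization $\theta_0$ is positive. A symmetric homomorphism $\theta:A\to A^\vee$ is a polarization if and only if the eigenvalues of $\theta_0^{-1}\theta$ are positive~\cite[\S21]{Mum}.

\subsection{Tate and Dieudonn\'e modules over $\OO_L$.}\label{local_sec}
Let $L$ be $q$-admissible. Put $W'=W(\FF_{p^f})$, and identify it with the completion of $\OO_L$ at $\p$. The images of $a,g^{-1}(a),\dots,g^{1-n_0}(a)$ in $W'$ define an isomorphism $\OO_L\otimes\ZZ_p\cong(W')^{n_0}$ such that
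\[g(a_1,\dots,a_{n_0})=(\sigma a_{n_0},a_1,\dots,a_{n_0-1}),\qquad\rho_p=(p,1,\dots,1).\]
For $\ell\neq p$ put $\cT_\ell(A)=\OO_L\otimes T_\ell(A)$ and $G_0=g\otimes1$. Put
\[\cT_p(A)=(W'\otimes_WM(A))^{n_0},\qquad
G_0(x_1,\dots,x_{n_0})=((\sigma\otimes\varphi)x_{n_0},x_1,\dots,x_{n_0-1}).\]
On $\cT_p(A)$ we have $G_0^{nn_0}=F\cdot(\sigma^n\otimes1)$.

Let $\cT(A)=\prod_\ell\cT_\ell(A)$, the product over all primes, and let $\cV(A)=\cT(A)\otimes\QQ$. These are modules over $\hS_\Pi=\varprojlim\hS_\Sigma$, where $\hS_\Sigma=S_\Sigma\otimes\hZ$, and $G_0$ is a natural $g$-semilinear automorphism of $\cV(A)$. Let $\rho_0,\lambda_0\in\hS_\Pi$ have components $\rho_p$ and $F^{m_0}$ at $p$, and $1$ at all other primes. Then
\[G_0^m=\lambda_0,\qquad N(\rho_0)=\lambda_0\lambda_0^*.\]

\subsection{Weil pairings.}
Fix isomorphisms $\ZZ_\ell(1)\cong\ZZ_\ell$ for $\ell\neq p$. There is also a perfect pairing $e_p:M(A)\times M(A^\vee)\to W$ with $e_p(\varphi x,\varphi y)=p\,\sigma e_p(x,y)$~\cite[\S5.1]{BBM}. Extending the Weil pairings and $e_p$ by linearity, we get a perfect $\OO_L\otimes\hZ$-bilinear pairing
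\[\psi_0:\cT(A)\times\cT(A^\vee)\to\OO_L\otimes\hZ.\]
For a homomorphism $\phi$, an element $a\in\hS_\Pi$, and $\theta:A\to A^\vee$ we have
\begin{equation}\label{weil}
\begin{aligned}
\psi_0(\phi x,y)&=\psi_0(x,\phi^\vee y),&\quad \psi_0(x,\theta y)&=-\psi_0(y,\theta^\vee x),\\
\psi_0(ax,y)&=\psi_0(x,a^*y),&\quad \psi_0(G_0x,G_0y)&=\rho_0\,g(\psi_0(x,y)).
\end{aligned}
\end{equation}

\section{A general equivalence theorem}
In this section $L$ is $q$-admissible, and it is imaginary if $\Pi\cap\RR\neq\emptyset$. We construct $\D(A)$ as a lattice inside $\cT(A)$.

\subsection{Trivializations.}
Fix a twisting $\tau=(\rho,\lambda,\alpha)$. For a maximal ideal $\fm$ of $R_\Sigma$ let $R_\fm$ be the completion, and let $S_\fm=\OO_L\otimes R_\fm$.

\begin{lemma}\label{split}
If $\lambda\in\fm$ and $p\notin\fm$, then $S_\fm\cong R_\fm^m$, the automorphism $g$ permutes the factors cyclically, and all components of $\rho$ but one are units. In particular, $\lambda$ and $\alpha$ are units at the ramified primes.
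\end{lemma}
\begin{proof}
By (T1), $\rho$ lies in a maximal ideal $\fn$ of $S_\fm$. By (T2), it does not lie in $g^i\fn$ for $0<i<m$. Hence the $m$ conjugates of $\fn$ are distinct. Since $S_\fm$ is free of rank $m$ over the complete local ring $R_\fm$, it splits, and the discriminant of $L$ is a unit in $R_\fm$. The claim about $\alpha$ follows from (T4).
\end{proof}

\begin{deff}
A \emph{trivialization} of $\tau$ is an element $w\in\hS_\Pi$ such that in every $\hS_\Sigma$ we have: $N(w)\lambda_0=\lambda$, $w$ divides $\rho$, and $w\equiv\alpha\pmod s$ for all ramified $s$.
\end{deff}

\begin{lemma}\label{triv}
Every twisting has a trivialization.
\end{lemma}
\begin{proof}
The conditions define compact subsets of the rings $\hS_\Sigma$, so it is enough to satisfy them in each $S_\fm$. In the situation of Lemma~\ref{split}, $\lambda$ divides the non-invertible component of $\rho$. We let $w$ be $\lambda$ in this component and $1$ in the others.

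In the remaining cases $\lambda/\lambda_0$ is a unit. The trace $S_\fm\to R_\fm$ is surjective because $L$ is tame. By successive approximation, $N:1+IS_\fm\to1+I$ is surjective for every proper ideal $I\subset R_\fm$. If $\fm$ lies over a ramified prime $s$, apply this to $\lambda/\alpha^m$ and $I=sR_\fm$. Otherwise $S_\fm/\fm S_\fm$ is \'etale over a finite field, so its norm is surjective on units, and we take $I=\fm R_\fm$.
\end{proof}

Given a trivialization $w$, define operators on $\cV(A)$ by
\[G=wG_0,\qquad\CG=G^{-1}\rho=G_0^{-1}(\rho/w).\]
They satisfy (D2). We call a lattice in $\cT_\ell(A)\otimes\QQ$ \emph{standard} if it has the form $\OO_L\otimes T$, where $T$ is $F$-stable, or, for $\ell=p$, the form $(W'\otimes_WM)^{n_0}$, where $M$ is stable under $\varphi$ and $p\varphi^{-1}$.

\begin{prop}\label{lattices}
An $S_\Pi\otimes\ZZ_\ell$-stable lattice $X\subset\cT_\ell(A)\otimes\QQ$ is standard if and only if it is stable under $G$ and $\CG$, satisfies \textup{(D3)} when $\ell=p$, and satisfies \textup{(D4)} when $\ell$ is ramified.
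\end{prop}
\begin{proof}
Let $\ell=p$. By (T3), $w$ and $\rho/\rho_p$ are units. So $X$ is stable under $G$ and $\CG$ if and only if it is stable under $G_0$ and $G_0^{-1}\rho_p$. This means that $X=X_1^{n_0}$, where $X_1$ is stable under $\sigma\otimes\varphi$ and $p(\sigma\otimes\varphi)^{-1}$. Condition (D3) says that $X_1$ is stable under $\sigma^n\otimes1$, that is, $X_1$ descends to $W$.

Let $\ell\neq p$. We claim that $X$ is stable under $G$ and $\CG$ if and only if $G_0X=X$. The direction ``if'' holds because $w$ divides $\rho$. For the converse we work over one $R_\fm$. If $\lambda\notin\fm$, then $w$ is a unit, and the claim follows from $G_0^m=1$. Otherwise, by Lemma~\ref{split}, $X=\oplus_{i\in\ZZ/m}X_i$, where $G_0$ raises the index by one and $\rho$ is a unit on $X_i$ for $i\neq0$. For these $i$ both $w$ and $\rho/w$ are units on $X_i$, and so $G_0X_{i-1}=X_i$. Since $G_0^m=1$, the same is true for $i=0$.

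Thus $\Gamma=\Gal(L/\QQ)$ acts semilinearly on $X$. If $\ell$ is unramified, then $X$ is standard by Galois descent. If $\ell=s$ is ramified, then $G^{m_s}\equiv\alpha^{m_s}G_0^{m_s}\pmod s$. So (D4) says that the inertia group $I$ acts trivially on $X/\fs X$. This holds for standard lattices. Conversely, if it holds, then $X^I\to X/\fs X$ is surjective, because the order of $I$ is prime to $s$. By Nakayama's lemma $X=\OO_LX^I$. Unramified descent for $\Gamma/I$ gives $X=\OO_L\otimes X^\Gamma$.
\end{proof}

\subsection{$L$-structures.}
Fix $\pi\in\Pi$, and put $E=E_\pi=L\otimes K$.

\begin{deff}
An \emph{$L$-structure} at $\pi$ is an $L\otimes\Delta$-submodule $U\subset\cV(B)$ such that the map $U\otimes_\QQ\Ad\to\cV(B)$ is bijective.
\end{deff}

\begin{lemma}\label{structures}
\begin{enumerate}
\item We have $L\otimes\Delta\cong\Mat_e(E)$. There exist $L$-structures, and all of them are isomorphic to $E^e$.
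\item The automorphisms of the $L\otimes\Delta\otimes\Ad$-module $\cV(B)$ are the ideles of $E$. They act transitively on $L$-structures, with stabilizer $E^\times$.
\item For every $L$-structure $U$ there is an idele $w$ such that $wG_0U=U$. The element $\lambda=N(w)\lambda_0$ belongs to $K^\times$, and the cyclic algebra generated by $E$ and $wG_0$ satisfies
\[(E/K,g,\lambda)\otimes_K\Delta\cong\End_K(U).\]
If $\pi$ is real, then $\lambda$ is totally negative.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v|p$ be a normalized valuation of $K$ with residue degree $f_v$. Then $\inv_v\Delta=v(\pi)f_v/n$, and the local degree of $E/K$ at $v$ is $\lcm(f,f_v)/f_v$. The product of these numbers is an integer. Also $E$ has no real places. Therefore $E$ splits $\Delta$.

Each $\cT_\ell(B)\otimes\QQ$ is free of rank $e$ over $E\otimes\QQ_\ell$, as one sees from the characteristic polynomial of $F$. So it is the standard module over $\Mat_e(E\otimes\QQ_\ell)$. For almost all $\ell$ the order $\OO_L\otimes\End(B)\otimes\ZZ_\ell$ is equal to $\Mat_e(\OO_E\otimes\ZZ_\ell)$, and then $\cT_\ell(B)$ is the standard module over this order. Hence $\cV(B)\cong E^e\otimes\Ad$. Any $L$-structure is free of rank $e$ over $E$, so it is isomorphic to $E^e$. An isomorphism of two $L$-structures extends to an automorphism of $\cV(B)$. This proves (1) and (2).

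The module $G_0U$ is an $L$-structure, which gives $w$. The idele $\lambda=(wG_0)^m$ preserves $U$ and is $g$-invariant, so $\lambda\in K^\times$. We get commuting actions of central simple algebras of degrees $m$ and $e$ on a $K$-space of dimension $me$, and the isomorphism follows. If $\pi$ is real, then the cyclic algebra, like $\Delta$, is non-split at all real places.
\end{proof}

\subsection{An equivalence theorem.}
Choose an $L$-structure $U_\pi$ for every $\pi\in\Pi_0$, and put
\[U(A)=\sum_{\pi\in\Pi_0}\Hom^\circ(B_\pi,A)\,U_\pi\subset\cV(A),\qquad \D(A)=U(A)\cap\cT(A).\]
The functor $U$ is additive, and $U(B_\pi)=U_\pi$. Since $A$ is isogenous to a product of varieties $B_\pi$, we have $U(A)\otimes\Ad=\cV(A)$. Therefore $\D(A)$ is an $\OO_L$-lattice, and
\begin{equation}\label{comparison}
\D(A)\otimes\hZ=\cT(A).
\end{equation}

\begin{prop}\label{equiv}
Let $w$ be a trivialization of $\tau$. If $G=wG_0$ preserves every $U_\pi$, then $\D$ is an equivalence from $\AV_\Pi$ to $\TDel_\tau$.
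\end{prop}
\begin{proof}
By Proposition~\ref{lattices}, $\D(A)$ is a twisted Deligne module. Put $\HH_\pi=(E_\pi/K_\pi,g,\lambda(\pi))$. By Lemma~\ref{structures}.(3), $\End_{\HH_\pi}(U_\pi)=\Delta_\pi$, so $U_\pi$ is the simple $\HH_\pi$-module. It follows that $U$ is an equivalence from $\AV_\Pi$ up to isogeny to the category of finite direct sums of simple modules over the algebras $\HH_\pi$. By~\eqref{comparison}, an element of $\Hom^\circ(A,A')$ takes $\D(A)$ into $\D(A')$ if and only if it is a homomorphism. So $\D$ is full and faithful.

If $D$ is a twisted Deligne module, then $D\otimes\QQ\cong U(A)$ for some $A$. The lattices $D\otimes\ZZ_\ell$ are standard by Proposition~\ref{lattices}, and almost all of them are equal to $\cT_\ell(A)$. By Section~\ref{TH} they come from an abelian variety $A'$, and $\D(A')\cong D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}.(1)]
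Choose a trivialization $w$. For $\pi\in\Pi_0$ the element $w(\pi)$ is an idele, because its norm is. Take any $L$-structure $U$ and an idele $w_1$ such that $w_1G_0U=U$, and put $\lambda_1=N(w_1)\lambda_0$. The element $\lambda(\pi)/\lambda_1\in K^\times$ is the norm of the idele $w(\pi)/w_1$. It is positive at real places by (T5) and Lemma~\ref{structures}.(3). By the Hasse norm theorem we can multiply $w_1$ by an element of $E^\times$ so that $\lambda_1=\lambda(\pi)$. By Hilbert's Theorem 90 for ideles, $w(\pi)=w_1z/g(z)$ for some idele $z$. Then $G$ preserves $U_\pi=zU$. Apply Proposition~\ref{equiv} and~\eqref{comparison}.
\end{proof}

\subsection{Existence of twistings.}
We now reverse the order: we choose the $L$-structures first, and then interpolate the ideles of Lemma~\ref{structures}.(3). Let $d_L$ be the discriminant of $L$.

\begin{deff}
An element $w\in\hS_\Sigma$ is \emph{generic} if $w\equiv1\pmod\ell$ for all primes $\ell|pd_L$, and for $0<i<m$ the elements $ww^*$ and $g^i(ww^*)$ generate the unit ideal. An element of $\hS_\Pi$ is generic if its image in every $\hS_\Sigma$ is.
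\end{deff}

The condition on the $\ell$-component of $w$ depends only on $w$ modulo $\ell$. By a \emph{cone} we mean a non-empty open set stable under multiplication by $\RR_{>0}$.

\begin{prop}\label{approx}
For each $\pi\in\Pi_0$ let $w_\pi$ be an idele of $E_\pi$, and let $\cC_\pi\subset E_\pi\otimes\RR$ be a cone. There exists a generic $w\in\hS_\Pi$ such that
\[w(\pi)\in(E_\pi^\times\cap\cC_\pi)\,w_\pi\quad\text{for all }\pi\in\Pi_0.\]
\end{prop}
\begin{proof}
Multiplying $w_\pi$ by an element of $E_\pi^\times\cap\cC_\pi$ and dividing the cone by it, we may assume that $1\in\cC_\pi$. The set $\Pi_0$ is countable, so we argue by induction, starting from the empty set. Let $w\in\hS_\Sigma$ be generic, and let $\Sigma'$ be obtained from $\Sigma$ by adding the conjugates of $\pi$. Put $S_\pi=\OO_L\otimes\ZZ[\pi,q/\pi]$.

First, $w$ has a generic lift $\widetilde w\in\hS_{\Sigma'}$. For $\ell|pd_L$ we lift $(w-1)/\ell$. For other $\ell$ the ring $S_{\Sigma'}\otimes\ZZ_\ell$ is a product of local rings. We take any lift on the factors with non-zero image in $S_\Sigma\otimes\ZZ_\ell$, and $1$ on the remaining factors.

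Choose a natural number $Q$ divisible by $pd_L$, by the index of $S_{\Sigma'}$ in $S_\Sigma\times S_\pi$, by all primes $\ell\leq[E:\QQ]$, and by all $\ell$ such that $w_\pi$ is not a unit of $S_\pi\otimes\ZZ_\ell$. Since $E$ is dense in $E\otimes\Ad$, the set
\[Y=\{b\in E:\ bw_\pi\in\widetilde w(\pi)+Q^2(S_\pi\otimes\hZ)\}\]
is a coset of a lattice in $E$. It lies in $S_\pi[1/Q]$, and it is stable under translation by some power $Q'$ of $Q$. For $b\in Y$ the pair $(w,bw_\pi)$ belongs to $\widetilde w+Q\hS_{\Sigma'}$, so it is generic at the primes dividing $Q$. It remains to find $b\in Y\cap E^\times\cap\cC_\pi$ that is generic in $S_\pi\otimes\ZZ_\ell$ for all $\ell\nmid Q$.

Let $\gamma$ run over the automorphisms $b\mapsto g^i(b)$ and $b\mapsto g^i(b^*)$ with $0<i<m$. Each of them acts non-trivially on $L$, so it moves every homomorphism $E\to\CC$. Since $Y$ is Zariski dense, there is $b_0\in Y$ such that all $b_0-\gamma b_0$ lie in $E^\times$. Let $Z$ be the finite set of primes $\ell\nmid Q$ at which one of these differences is not a unit. For $\ell\in Z$ the polynomial $N_{E/\QQ}(b_0+tQ')$ in $t$ has degree less than $\ell$, and its leading coefficient is a unit at $\ell$. Hence it has a non-zero value modulo $\ell$. By the Chinese remainder theorem there are arbitrarily large integers $t$ such that $b=b_0+tQ'$ is a unit at all $\ell\in Z$. For large $t$ we have $b\in E^\times\cap\cC_\pi$.

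Suppose that a maximal ideal of $S_\pi[1/Q]$ contains $bb^*$ and $g^i(bb^*)$. After applying $*$ if necessary, we get a maximal ideal containing $b$ and some $\gamma b$. It contains $b-\gamma b=b_0-\gamma b_0$, so it lies over a prime of $Z$. But $b$ is a unit there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}.(2)]
Choose any $L$-structures $U_\pi$. By Proposition~\ref{approx} there is a generic $w$ such that $wG_0U_\pi=U_\pi$ for all $\pi$. The element $\lambda=N(w)\lambda_0$ lies in $R_\Sigma\otimes\hZ$, and by Lemma~\ref{structures}.(3) it lies in $R_\Sigma\otimes\QQ$. Therefore $\lambda\in R_\Pi$, and (T4) and (T5) hold with $\alpha=1$.

Put $I_\Sigma=S_\Sigma\cap w\rho_0\hS_\Sigma$. The maps $I_{\Sigma'}\to I_\Sigma$ are surjective, since they are so after completion. We choose inductively $\rho\in\varprojlim I_\Sigma$ that generates $I_\Sigma$ at the finitely many maximal ideals containing $p\lambda$. Any lift to $I_{\Sigma'}$ is a generator at those maximal ideals that come from $S_\Sigma$. The other ones are coprime to the kernel of $S_{\Sigma'}\to S_\Sigma$, and we correct the lift by the Chinese remainder theorem. Condition (T1) holds because $\lambda$ divides $N(w\rho_0)$. Conditions (T2) and (T3) hold because $w$ is generic.
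\end{proof}

\section{Strongly admissible field extensions}
\subsection{Cyclic fields with a given residue degree.}

\begin{prop}\label{fields}
Let $f$ be even. Put $m=2f$ if $p=2$ and $8$ divides $f$, and $m=f$ otherwise. There exist infinitely many imaginary, tamely ramified cyclic fields $L$ of degree $m$ such that $p$ is unramified with residue degree $f$, and $L_2$ has odd class number.
\end{prop}
\begin{proof}
For each prime power $r^a$ exactly dividing $m$ we choose a prime $s\equiv1\pmod{r^a}$ and take the subfield of degree $r^a$ in $\QQ(\zeta_s)$. The primes $s$ are chosen distinct and different from $p$, and $L$ is the compositum. The residue degree of $p$ in such a subfield is the order of $p$ in $\FF_s^\times/(\FF_s^\times)^{r^a}$.

If $r$ is odd, then $p^{1/r}$ does not lie in an abelian field. By the Chebotarev density theorem we can choose $s$ such that $p$ is not an $r$-th power modulo $s$.

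If $r=2$, we take $s\equiv1+2^a\pmod{2^{a+1}}$, which makes $L_2$ imaginary. If $p$ is odd or $a\leq2$, quadratic reciprocity allows us to require that $p$ is not a square modulo $s$. In the remaining case $p=2$, and $\QQ(\zeta_{2^{a+1}},2^{1/4})$ is biquadratic over $\QQ(\zeta_{2^a})$. So we can require that $2$ is a square but not a fourth power modulo $s$; its order in the quotient is then $2^{a-1}$.

Finally, a Galois extension of $\QQ$ of $2$-power degree with only one ramified finite prime has odd class number~\cite[Theorem 10.4]{Was}.
\end{proof}

The exception at $p=2$ is caused by Wang's counterexample to Grunwald's theorem~\cite{Wang}.

\subsection{Rational Weil pairings.}
For the rest of this section $L$ is strongly $q$-admissible. Let $L^+$ be its maximal real subfield. We write $a'=g^{m/2}(a)$; on $L$ this is complex conjugation. On $E=L\otimes K$ complex conjugation is $\bar a=(a^*)'$.

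The module $\cT(A)$ and the pairing $\psi_0$ depend only on the base change of $A$ to $\FF_{p^f}$, and they make sense for all abelian varieties over this field. If $A$ is defined over $\FF_{p^{f/2}}$, then $\cT(A)$ has a natural involution $\iota$, equal to $g^{m/2}\otimes1$ at $\ell\neq p$ and to $\sigma^{f/2}\otimes1$ at $p$. It is antilinear over $\OO_L$, and
\begin{equation}\label{iota}
\psi_0(\iota x,\iota y)=\psi_0(x,y)'.
\end{equation}
Since $2n$ divides $f$, this applies to every abelian variety over $\FF_q$. Since $4$ divides $f$, it also applies to a supersingular elliptic curve $\cE$ over $\FF_{p^{f/2}}$ with Frobenius $p^{f/4}$. We identify $\cE$ with its dual, and define $L$-structures in $\cV(\cE)$ using the quaternion algebra $\End^\circ(\cE)$. The proof of Lemma~\ref{structures}.(1),(2) applies to them.

\begin{lemma}\label{constant}
There exist an $L$-structure $U_\cE\subset\cV(\cE)$ and a unit $c\in\OO_L\otimes\hZ$ such that $c\psi_0$ takes values in $L$ on $U_\cE$. The idele $cc'$ is the product of an element of $(L^+)^\times$ and the square of an idele of $L^+$.
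\end{lemma}
\begin{proof}
The field $L_2$ is imaginary and has even local degree at $p$, so it splits $\End^\circ(\cE)$. Hence we can choose the isomorphism $L^2\otimes\Ad\cong\cV(\cE)$ so that it is defined over $L_2$ away from $p$. Let $x_1,x_2$ be the images of the standard basis. The components of the idele $\psi_0(x_1,x_2)$ away from $p$ come from $L_2$. The primes over $p$ are inert in $L/L_2$, because $n_0$ is a power of $2$. So the ideal of this idele is extended from $L_2$. Its class has odd order and is therefore a square. After multiplying the $L$-structure by an idele we get $\psi_0(x_1,x_2)\in c^{-1}L^\times$ for a unit $c$. Since $\psi_0$ is alternating, the first claim follows.

Choose an idele $j$ of $L$ such that $j\iota$ preserves $U_\cE$. Then $jj'=(j\iota)^2\in L^\times$. Applying~\eqref{iota} to a basis of $U_\cE$, we get $cj^2/c'\in L^\times$. Thus $cj/(cj)'$ is an element of $L^\times$ of norm $1$ over $L^+$, and by Hilbert's Theorem 90 we have $cj=az$ with $a\in L^\times$ and $z$ an idele of $L^+$. Therefore $cc'=(aa'/jj')z^2$.
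\end{proof}

Fix this $c$, and put $\psi=c\psi_0$. The next proposition is the key step: the same constant works for all Weil numbers.

\begin{prop}\label{rational}
Let $\pi$ be any Weil number, and let $\theta$ be a polarization of $B=B_\pi$. There exists an $L$-structure $U_\pi$ on which $\psi(x,\theta y)$ takes values in $L$.
\end{prop}
\begin{proof}
Assume that $\pi$ is real. Then $\pi^{m_0}=p^{f/2}$, because $m_0$ is even. So over $\FF_{p^f}$ the variety $B$ is isogenous to a power of $\cE$. Put $U_\pi=\Hom^\circ_{\FF_{p^f}}(\cE,B)U_\cE$. This is an $L$-structure. For $x,y\in U_\cE$ we have $\psi(\phi_1x,\theta\phi_2y)=\psi(x,\phi_1^\vee\theta\phi_2y)\in L$.

Assume that $\pi$ is not real. Put $E_0=L^+\otimes K^+$, and let $E_1=L\otimes K^+$ and $E_2$ be the subalgebras of $E$ fixed by $*$ and by complex conjugation, respectively. Then $E=E_1\otimes_{E_0}E_2$. The algebras $E_0$ and $E_2$ are totally real, and $E_1$ is totally imaginary.

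Let $U$ be any $L$-structure, and let $\dagger$ be the Rosati involution of $\theta$. The $L$-dual of $U$, with $\Delta$ acting through $\dagger$, is free of rank $e$ over $E$, so it is isomorphic to $U$. Hence the $L$-bilinear forms $\beta$ on $U$ such that $\beta(\delta x,y)=\beta(x,\delta^\dagger y)$ for $\delta\in\Delta$ form a free $E$-module of rank one. The map $\beta(x,y)\mapsto-\beta(y,x)$ is a $*$-semilinear involution of this module. By Galois descent for $E/E_1$ there is an alternating generator $\beta$. Put $\psi_\theta(x,y)=\psi_0(x,\theta y)$. Both forms are alternating and non-degenerate, so
\[\psi_\theta(x,y)=\beta(\kappa x,y)\]
for an idele $\kappa$ of $E_1$. If $c\kappa=azz^*$, where $a\in E_1^\times$ and $z$ is an idele of $E$, then $U_\pi=z^{-1}U$ has the required property.

We may work over one field factor of $E_0$. Let $\chi$ be the character of the quadratic algebra $E_2/E_0$. It is trivial at infinity. So, as a character of finite ideles, it is trivial on $E_0^\times$, on squares, and on norms from $E_2$. The character of $E/E_1$ is $x\mapsto\chi(xx')$, and $E_1$ has no real places. By class field theory, $a$ and $z$ exist if and only if
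\[\chi(cc')\,\chi(\kappa\kappa')=1.\]
The first factor is $1$ by Lemma~\ref{constant}. Let us compute the second one.

The antilinear maps $U\to U$ that commute with $\Delta$ form a free $E$-module of rank one. Since $\iota U$ is an $L$-structure, its generators have the form $J=j\iota$, where $j$ is an idele. Define $J^t$ by $\beta(Jx,y)=\beta(x,J^ty)'$. This is an involution of the module, and $(aJ)^t=\bar aJ^t$ for $a\in E$. By Galois descent for $E/E_2$ we can choose a generator with $J^t=J$. Put $u=j/\kappa$. From~\eqref{iota} we get
\[\beta(Jx,y)=\psi_\theta(u'x,\iota y)',\qquad\beta(x,Jy)'=\psi_\theta(u^*x,\iota y)'.\]
Hence $u'=u^*$, that is, $u$ is an idele of $E_2$, and $uu'$ is its norm to $E_0$. The element $J^2=jj'=\kappa\kappa'uu'$ lies in $E^\times$ and is an idele of $E_0$, so it lies in $E_0^\times$. Therefore $\chi(\kappa\kappa')=1$.
\end{proof}

\subsection{Positivity.}
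Fix $\pi$, $\theta$, and $U=U_\pi$ as in Proposition~\ref{rational}. Let $w$ be an idele of $E$ such that $G=wG_0$ preserves $U$. Put
\begin{equation}\label{formulas}
\lambda=N(w)\lambda_0,\qquad\rho=ww^*\rho_0\,c/g(c),\qquad\CG=G^{-1}\rho.
\end{equation}
By~\eqref{weil},
\begin{equation}\label{adjoint}
\psi(Gx,y)=c\rho_0\,g(\psi_0(x,G_0^{-1}w^*y))=g(\psi(x,\CG y)),
\end{equation}
and in the same way $\psi(x,Gy)=g(\psi(\CG x,y))$. Thus $\CG$ is adjoint to $G$ for the non-degenerate alternating $\QQ$-bilinear form
\[\Psi(x,y)=\Tr_{L/\QQ}\psi(x,\theta y)\]
on $U$. In particular, $\CG$ preserves $U$, and $\rho\in E^\times$.

\begin{lemma}\label{cone}
There is a cone $\cC_\pi\subset E\otimes\RR$ with the following property. If $w$ is replaced by $zw$, where $z\in E^\times\cap\cC_\pi$, then the form $\Psi(x,Cy)$ on $U$ is symmetric and positive definite.
\end{lemma}
\begin{proof}
Complex conjugation and $\dagger$ define a positive involution of $L\otimes\Delta$. Embed $U$ in this algebra as a left ideal, and restrict the trace form. We get a positive definite symmetric form $b$ on $U$ that induces this involution. Write $b(x,y)=\Psi(x,C_0y)$. The operator $C_0$ is antilinear over $L$, commutes with $\Delta$, and is skew-adjoint for $\Psi$. The element $-C_0^2\in E$ is totally positive, because $b(x,-C_0^2y)=b(C_0x,C_0y)$.

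We have $G^{m/2}=aC_0$ for some $a\in E^\times$. Taking adjoints, we get $\CG^{m/2}=-\bar aC_0$, and
\[C=(a+\bar a)C_0,\qquad\Psi(x,Cy)=b(x,(a+\bar a)'y).\]
So we need $a+\bar a$ to be totally positive. Replacing $w$ by $zw$ multiplies $a$ by
\[P(z)=z\,g(z)\cdots g^{m/2-1}(z).\]
The resulting condition on $z\in E\otimes\RR$ is open and stable under $\RR_{>0}$. To see that it can be satisfied, we show that $u=a/|a|$ lies in the image of $P$, where $|a|=(a\bar a)^{1/2}$.

From $\lambda=aa'C_0^2$ we get $uu'=-\lambda/|\lambda|$. If $\pi$ is real, this is $1$. Otherwise $K\otimes\RR$ is a product of copies of $\CC$. In both cases $uu'=t^m$ with $t\in(K\otimes\RR)^\times$. By Hilbert's Theorem 90, $u/t^{m/2}=y/y'$ for some $y\in(E\otimes\RR)^\times$. Therefore $u=P(ty/g(y))$.
\end{proof}

\subsection{The polarized equivalence.}

\begin{proof}[Proof of Theorem~\ref{main}]
The fields are given by Proposition~\ref{fields} with $f=\lcm(4,2n)$. Let $L$ be strongly $q$-admissible. For every $\pi\in\Pi_0$ choose a polarization $\theta_\pi$ of $B_\pi$, an $L$-structure $U_\pi$ as in Proposition~\ref{rational}, an idele $w_\pi$ such that $w_\pi G_0$ preserves $U_\pi$, and the cone of Lemma~\ref{cone}. Let $w\in\hS_\Pi$ be given by Proposition~\ref{approx}, and define $\lambda,\rho\in\hS_\Pi$ by~\eqref{formulas}.

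For every $\pi$ we have $\lambda(\pi)\in K_\pi$ and $\rho(\pi)\in E_\pi$. Therefore $\lambda\in R_\Pi$ and $\rho\in S_\Pi$. Clearly, $\rho^*=\rho$ and $N(\rho)=\lambda\lambda^*$, which gives (T1). Conditions (T2), (T3) and (T4) with $\alpha=1$ hold because $w$ is generic and $c$ is a unit. Condition (T5) follows from Lemma~\ref{structures}.(3). Thus $\tau=(\rho,\lambda,1)$ is a twisting with trivialization $w$, and $\D$ is an equivalence by Proposition~\ref{equiv}.

Let $\phi_1:B_\pi\to A$ and $\phi_2:B_{\pi'}\to A^\vee$, where $\pi,\pi'\in\Pi_0$. Then $\phi_1^\vee\phi_2$ is zero if $\pi\neq\pi'$, and lies in $\theta_\pi\Delta_\pi$ otherwise. So $\psi$ takes values in $L$ on $U(A)\times U(A^\vee)$. Since $c$ is a unit, \eqref{comparison} shows that
\[\psi:\D(A)\times\D(A^\vee)\to\OO_L\]
is perfect. It is natural and satisfies~\eqref{dual}, by~\eqref{weil} and~\eqref{adjoint}. This proves (1).

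A linear map of twisted Deligne modules that commutes with $V$ and $\CG$ also commutes with $F$ and $G$. Hence $\theta\mapsto\psi(x,\theta y)$ is a bijection from $\Hom(A,A^\vee)$ to the set of bilinear forms on $\D(A)$ that satisfy the two identities in the definition of a Riemann form. By~\eqref{weil}, the form is alternating if and only if $\theta$ is symmetric.

Put $b_\theta(x,y)=\Tr_{L/\QQ}\psi(x,\theta Cy)$. For symmetric $\theta$ this form is symmetric, since $C$ is skew-adjoint. Choose an isogeny from $A$ to a product of varieties $B_\pi$, and let $\theta_0$ be the pull-back of the product of the $\theta_\pi$. By Lemma~\ref{cone}, $b_{\theta_0}$ is positive definite. For symmetric $\theta$ we have
\[b_\theta(x,y)=b_{\theta_0}(x,\theta_0^{-1}\theta y).\]
So $b_\theta$ is positive definite if and only if the eigenvalues of $\theta_0^{-1}\theta$ on the faithful module $U(A)$ are positive, that is, if and only if $\theta$ is a polarization. This proves (2). Finally, $\theta$ is an isomorphism if and only if its form is perfect.
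\end{proof}

\section{Obstructions}
\subsection{Weil numbers with prescribed local behaviour.}
We construct Weil numbers by perturbing Chebyshev polynomials, which is a well-known device; compare~\cite{DH}. Let $\Theta_d\in\ZZ[T]$ be the monic polynomial such that $\Theta_d(x+q/x)=x^d+(q/x)^d$. Then $\Theta_d(2\sqrt q\cos\phi)=2q^{d/2}\cos d\phi$, and
\[\Theta_d\equiv T^d\pmod p,\qquad\Theta_d^2\equiv4q^d\pmod{T^2-4q}.\]
Put $I=(-2\sqrt q,2\sqrt q)$. If a polynomial $h_0$ ranges over a finite set and $d$ is large, then $\Theta_d+h_0$ has $d$ distinct roots in $I$, because its sign alternates at the extremal values of $\Theta_d$. If $t$ is an algebraic integer with all conjugates in $I$, then the roots of $X^2-tX+q$ are non-real Weil numbers with $K^+=\QQ(t)$.

\begin{proof}[Proof of Theorem~\ref{no_poly}]
Suppose that such an algebra exists. It extends to an Azumaya algebra $\cA$ on a non-empty open subset of the affine line. For large $j$ a root $x$ of $X^{2j}+p$ lies in this subset. The field $k=\QQ(x)$ is totally imaginary and totally ramified at $p$, and $x$ is not a Weil number.

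Let $v$ be a place of $k$ over a prime $\ell$. We claim that $x$ is a limit of Weil numbers lying in $k_v$. Let $P$ be the minimal polynomial of the algebraic integer $y=x+q/x$. For given $a$ and $d$ choose $h_0$ of degree less than $2\deg P$, with integer coefficients in $[0,\ell^a)$, such that
\[h=\Theta_d+h_0\equiv P\pmod{P^2,\ell^a}.\]
For large $d$ all roots of $h$ lie in $I$. Also $h(y)\equiv0$ and $h'(y)\equiv P'(y)$ modulo $\ell^a$, and $P'(y)\neq0$. By Hensel's lemma, for large $a$ the polynomial $h$ has a root $t\in k_v$ close to $y$. Since $x$ is a simple root of $X^2-yX+q$, the polynomial $X^2-tX+q$ has a root in $k_v$ close to $x$. The claim follows.

The invariant of $\cA$ is locally constant on $k_v$-points. Hence $\inv_v\cA(x)=0$ for $v\nmid p$, while at the unique place over $p$
\[\inv_v\cA(x)=\frac{v(x)}{v(q)}[k_v:\QQ_p]=\frac1n.\]
This contradicts the reciprocity law. If $\lambda$ were a polynomial, then by Lemma~\ref{structures}.(3) and the proof of Theorem~\ref{general}.(1) the algebra opposite to $(L(F)/\QQ(F),g,\lambda)$ would have the forbidden property.
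\end{proof}

\subsection{A reciprocity law.}
Let $L$ and $\D$ be as in Theorem~\ref{degree}, and denote the pairing by $\psi$. For $\ell\neq p$ the objects $S_\Sigma$, $\cT_\ell$ and $\psi_0$ still make sense. On $\cT_\ell$ we have $\psi(x,y)=\psi_0(c_\ell x,y)$, where $c_\ell$ is a natural $\OO_L$-linear automorphism of $\cT_\ell$. For given $\Sigma$ there is an abelian variety $A\neq0$ such that $T_\ell(A)$ is free over $R_\Sigma\otimes\ZZ_\ell$: take a suitable variety isogenous to $\prod_{\pi\in\Sigma_0}B_\pi^{2n/e_\pi}$. By Tate's theorem, $c_\ell$ acts on $\cT_\ell(A)$ as an element
\[c_\ell\in(S_\Sigma\otimes\ZZ_\ell)^\times.\]
By naturality it acts by the same element for all $B_\pi$ with $\pi\in\Sigma$. Since polarizations give alternating forms, $c_\ell^*=c_\ell$.

Fix $\pi\in\Sigma$, a polarization $\theta$ of $B$, and a subfield $k\subset L$ with an embedding into $K^+$. Put $r=[L:k]$ and $E=L\otimes_kK$. Let $U$ be the direct summand of $\D(B)\otimes\QQ$ corresponding to the factor $E$ of $L\otimes K$. Then $\HH=\End_\Delta(U)$ is a central simple $K$-algebra of degree $r$. It contains $E$, and it is Brauer equivalent to $\Delta^{\mathrm{op}}$. The form $\Tr_{L/\QQ}\psi(x,\theta y)$ is non-degenerate on $U$, and it induces an involution of $\HH$ that restricts to $*$ on $E$.

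We have $U\otimes\QQ_\ell=E\otimes_KV_\ell(B)$. So $\HH\otimes\QQ_\ell=\End_K(E)\otimes\QQ_\ell$, and the involution is adjoint to the form $\Tr_{E/K}(c_\ell xy^*)$ on $E\otimes\QQ_\ell$. The determinant of this form is
\begin{equation}\label{det}
d_{L/k}\,\nu_\ell(\pi),\qquad\text{where }\nu_\ell(\pi)=N_{E/K}(c_\ell)\in(\OO_{K^+}\otimes\ZZ_\ell)^\times,
\end{equation}
and $d_{L/k}\in k^\times$ is the discriminant of a basis of $L$ over $k$.

\begin{lemma}\label{real}
The field $L$ is totally imaginary. If $\pi=\sqrt q$ and $k=\QQ$, then there is $\mu\in K^\times$ of sign $(-1)^{r/2}$ at all real places such that $\nu_\ell(\pi)/\mu$ is a square in $K\otimes\QQ_\ell$ for all $\ell\neq p$.
\end{lemma}
\begin{proof}
For $\pi=\sqrt q$ the algebra $\HH$ is non-split at all real places, and it is split by $E$. So $L$ has no real places. Then $r$ is even, and $d_{L/\QQ}$ has sign $(-1)^{r/2}$. The involution of $\HH$ is orthogonal. Its determinant is the square class of the reduced norm $\delta$ of an invertible skew element; over a splitting field it is the determinant of the corresponding form~\cite[(7.2), (7.3)]{KMRT}. Reduced norms from $\HH$ are totally positive. By~\eqref{det} we can take $\mu=\delta d_{L/\QQ}$.
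\end{proof}

\begin{lemma}\label{reciprocity}
Let $\pi$ be non-real. Assume that every place $v|p$ of $K^+$ splits in $K$, and choose a place $\tilde v$ of $K$ over it. Then in $\QQ/\ZZ$
\[\sum_{\ell\neq p}\sum_{v|\ell}\inv_v(K/K^+,\nu_\ell(\pi))=\frac r2\sum_{v|p}\inv_{\tilde v}\Delta.\]
\end{lemma}
\begin{proof}
Since $k$ is totally real, $r$ is even and $\delta=(-1)^{r/2}d_{L/k}$ is totally positive. The involution of $\HH$ is unitary. Let $\cA$ be its discriminant algebra. This is a central simple $K^+$-algebra whose formation commutes with extension of scalars. The algebra $\cA\otimes_{K^+}K$ is Brauer equivalent to $\HH^{\otimes r/2}$. If the involution is adjoint to a hermitian form $h$, then $\cA$ is Brauer equivalent to the quaternion algebra $(K/K^+,(-1)^{r/2}\det h)$~\cite[(10.30), (10.35)]{KMRT}.

We compute the invariants of $\cA\otimes(K/K^+,\delta)$. At a real place, $L\otimes_k\RR$ contains a self-adjoint square root of $-1$. Its two eigenspaces are isotropic for $h$. So $h$ has signature $(r/2,r/2)$, and the invariant is zero. At $v|\ell$ the invariant is $\inv_v(K/K^+,\nu_\ell(\pi))$ by~\eqref{det}. At $v|p$ it is $-\frac r2\inv_{\tilde v}\Delta$. The sum of all invariants is zero.
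\end{proof}

\subsection{The minimal degree.}

\begin{proof}[Proof of Theorem~\ref{degree}]
Put $m=[L:\QQ]$.

\emph{Step 1: $2n$ divides $m$.} For a positive real number $\varpi$ and a large even $j$ consider
\begin{equation}\label{poly}
h=\varpi+(T^2-4q)\Theta_j.
\end{equation}
Its value at $2\sqrt q\cos\phi$ is $\varpi-8q^{j/2+1}\sin^2\phi\cos j\phi$. The signs of these values alternate at the $j+3$ angles
\[0,\quad 45^\circ/j,\quad 180^\circ i/j\ \ (0<i<j),\quad 180^\circ-45^\circ/j,\quad 180^\circ.\]
So all roots of $h$ lie in $I$.

Take $k=\QQ$ and $\varpi=p$. Let $t$ be a root of $h$, and let $\pi+q/\pi=t$. The polynomial $h$ is Eisenstein at $p$. So $K^+$ has one place $v$ over $p$, with $v(t)=1$ and $v(p)=j+2$. The roots of $X^2-tX+q$ have valuations $1$ and $n(j+2)-1$. Hence $v$ splits in $K$, and $\inv_{\tilde v}\Delta=\pm1/n$. The number $t^2-4q$ divides $p$, so $K/K^+$ is unramified at all other finite places. Since the $\nu_\ell(\pi)$ are units, the left side in Lemma~\ref{reciprocity} vanishes. Therefore $m/2n\in\ZZ$.

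\emph{Step 2: $4$ divides $m$.} By Step 1 we may assume that $n$ is odd. Take a large odd $d$, and put
\[h=\Theta_d+aT+1,\qquad\text{where }0\leq a<8p,\quad a\equiv-q^{(d-1)/2}\pmod{8p}.\]
The roots of $h$ are distinct and lie in $I$. The number $\eta=h(2\sqrt q)\in\QQ(\sqrt p)$ is positive, and its conjugate is negative. Moreover, $\eta\equiv1\pmod{8p}$, so $\eta$ is a square at all places dividing $2p$.

Let $\Sigma$ consist of $\pm\sqrt q$ and of all $\pi$ such that $t=\pi+q/\pi$ is a root of $h$. Take $k=\QQ$. Then the numbers $\nu_\ell(\pi)$ are the values of one unit $\nu_\ell=N_{L/\QQ}(c_\ell)$ of $R_\Sigma\otimes\ZZ_\ell$. Since $h(0)=1$, each $t$ is a unit. Hence the places over $p$ split in $K/K^+$, the algebra $\Delta$ is commutative, and $K/K^+$ is unramified at $2$. For each of these $\pi$, Lemma~\ref{reciprocity} gives
\begin{equation}\label{symbols}
\prod_{v\nmid2p\infty}\leg{\nu_\ell(\pi)}{v}^{v(t^2-4q)}=1,
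\end{equation}
where $\ell$ is the prime under $v$.

A place $v\nmid2p$ dividing $t^2-4q$ defines a maximal ideal of $\ZZ[T]/(T^2-4q)=\ZZ[2\sqrt q]$, that is, a place $u$ of $\QQ(\sqrt p)$, and an extension $\FF_v/\FF_u$ of residue fields. In this extension the residues of $\pi$ and of $\sqrt q$ are both equal to the residue of $T/2$. Hence so are the residues of $\nu_\ell(\pi)$ and $\nu_\ell(\sqrt q)$ equal to each other, and
\[\leg{\nu_\ell(\pi)}{v}=\leg{\nu_\ell(\sqrt q)}{u}^{[\FF_v:\FF_u]}.\]
For fixed $u$, the sum of $[\FF_v:\FF_u]\,v(t^2-4q)$ over all irreducible factors of $h$ and all $v$ that define $u$ is equal to $u(\eta)$. Indeed, both numbers are the length of $\ZZ[T]/(h,T^2-4q)$ at $u$; for the first one, note that this length does not change when $\ZZ[T]/(h)$ is replaced by its normalization.

Multiply~\eqref{symbols} over the irreducible factors of $h$. By Lemma~\ref{real} we get the following relation for Hilbert symbols in $\QQ(\sqrt p)$:
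\[\prod_{u\nmid2p\infty}(\mu,\eta)_u=1.\]
The symbols at $u|2p$ are trivial as well. By Hilbert reciprocity, $\mu$ is positive at the real place where $\eta$ is negative. So $m/2$ is even.

\emph{Step 3: the exceptional case.} Let $p=2$, let $4$ divide $n$, and let $L$ be cyclic and unramified at $2$. By Step 1 it is enough to exclude $m=2n$. Suppose that $m=2n$, and let $k\subset L$ be the quadratic subfield. It is real, because it lies in a cyclic quartic field. A prime $s$ ramified in $k$ is odd, and its inertia group contains the Sylow $2$-subgroup of $\Gal(L/\QQ)$. Hence $s\equiv1\pmod8$. It follows that $2\OO_k=\p\p'$ splits, and that all genus characters are trivial on $\p$. By Gauss's principal genus theorem, $\p$ is a square in the narrow class group. So $\p\mathfrak a^2=(\varpi)$ for an integral ideal $\mathfrak a$ prime to $2$ and a totally positive $\varpi\in\OO_k$.

Let $t$ be a root of~\eqref{poly} for this $\varpi$, and let $\pi+q/\pi=t$. For large $j$ all conjugates of $t$ lie in $I$, and $K^+$ contains $\QQ(\varpi)=k$. As in Step 1, there is one place $v$ over $\p$, it splits in $K$, and $\inv_{\tilde v}\Delta=\pm1/n$. Over $\p'$ the number $t$ is a unit, so these places split and the invariants vanish. Away from $2$ the numbers $t^2-4q$ and $\Theta_j(t)$ are coprime, and their product is $-\varpi$. So $t^2-4q$ has even valuations there, and $K/K^+$ is unramified. Lemma~\ref{reciprocity} with $r=n$ gives $0=1/2$ in $\QQ/\ZZ$, a contradiction.
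\end{proof}

\end{document}
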